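\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\prelie}{\operatorname{PreLie}}
\newcommand{\dend}{\operatorname{Dend}}
\newcommand{\ncsf}{\mathbf{Sym}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ca}{\mathbf{ca}}
\newcommand{\pl}{\curvearrowleft}
\newcommand{\pp}{\mathord{\oplus}}
\newcommand{\mm}{\mathord{\ominus}}
\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\xD}{\mathscr{D}}
\newcommand{\xE}{\mathscr{E}}
\newcommand{\xF}{\mathscr{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sU}{\mathsf{U}}
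\newcommand{\sV}{\mathsf{V}}
\newcommand{\dP}{\mathbf{P}}
\newcommand{\dN}{\mathbf{N}}
\newcommand{\dT}{\mathbf{T}}
\newcommand{\dU}{\mathbf{U}}
\newcommand{\dV}{\mathbf{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Flows on rooted trees and wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton has computed the dendriform images of the pre-Lie series
  that count flows on rooted trees. We give a short and elementary
  proof of his theorem, with both of its parameters. One first fixes
  a real number at every vertex, and compares a sum of rooted trees
  with a sum of planar binary trees by checking that they jump in the
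  same way when these numbers vary. Summing over integer values gives
  the theorem, the formula for connected flows, and the two associated
  families of Lie idempotents.
\end{abstract}

\section*{Introduction}

This article is about the two injective maps
\begin{equation*}
  \prelie \xrightarrow{\quad\phi\quad} \dend \xleftarrow{\qquad} \ncsf.
\end{equation*}
The space on the left is the free pre-Lie algebra on one generator,
spanned by rooted trees \cite{CL}. The middle one is the free
dendriform algebra on one generator, spanned by planar binary trees
\cite{Loday}. On the right, the algebra of non-commutative symmetric
functions \cite{ncsf} is embedded as the subspace where the coefficient
of a binary tree depends only on its canopy \cite{LR}. A homogeneous
element lying in both images gives, when it can be normalised, a Lie
idempotent in the descent algebra.

Menous, Novelli and Thibon \cite{MNT1} found a family of such
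idempotents whose coefficients are products of Narayana polynomials.
Chapoton \cite{flows} showed that their pre-images by $\phi$ count
small closed flows on rooted trees. This is the case $t=0$ of his main
theorem, which gives product formulas for the images of the series
$\xD_t$ of small flows and $\xE_t$ of all flows, where $t$ records the
exit rate. For general $t$ these images are not in $\ncsf$.

The proof in \cite{flows} matches two systems of functional equations.
It needs a ternary composition of operadic series, Ronco's formula for
the image of corollas, an inversion identity between two Narayana
series, and a case analysis on the position of the root. The
idempotents were expanded on trees again in \cite{FMNT}, and then more
simply by Menous, Novelli and Thibon in \cite{MNT2}, which is the
closest later work. There the expansions come from a Birkhoff
factorisation in the dual of the non-commutative Connes--Kreimer Hopf
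algebra and from identities in Rota--Baxter algebras, and the link with
$\dend$ is Foissy's identification of the two algebras.

The proof given here uses no coproduct, no factorisation, no
composition of series and no functional equation to be solved. Instead
of fixing a tree and summing over its flows, one fixes the inputs and
outputs and sums over the labelled trees that can carry them. The image
of this finite sum has a closed form (Theorem \ref{wall}), valid for
real inputs. When the inputs vary, the sum of rooted trees jumps by a
grafting $X\pl Y$ and the closed form jumps by $Y\succ X-X\prec Y$, so
that the definition of $\phi$ does the rest. Chapoton's formula then
becomes a count of walks on the line.

Several ingredients have a history. Walks with prescribed signs were
brought into this subject by Ecalle and Menous \cite{EM} and are the
basis of \cite{MNT1}. Our Lemma \ref{blocks} is a discrete counterpart
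of the evaluation in \cite[\S 10]{MNT1}, and our step weights are, up
to normalisation, those used in \cite{MNT2}. Translating all the steps
is the idea behind a differential equation in \cite[\S 3]{MNT1}, which
can be seen as an averaged form of the first formula in \eqref{jumpUV}.
Finally, the argument is modelled on Ruelle's identity
\cite{Ruelle,EGS}, by which generalised retarded functions (the Dynkin
elements of \cite{AM}) jump by a commutator across a hyperplane where a
partial sum vanishes; see also \cite{LNO}. Theorem \ref{wall} comes
from a version of this identity that keeps track of the root. We have
not found it in the literature.

Sections \ref{sec_flows} and \ref{sec_binary} contain the definitions
and two elementary lemmas. The wall-crossing argument is in Section
\ref{sec_wall}, and Chapoton's theorem and its consequences are
obtained in Section \ref{sec_series}. No result of \cite{flows} is
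assumed.

\section{Rooted trees and flows}
\label{sec_flows}

\subsection{Notations for rooted trees}

Let $T$ be a rooted tree with vertex set $I$. For $v\in I$, write $T_v$
for the set of vertices whose path to the root contains $v$. The sets
$T_v$, for $v$ other than the root, are the \textbf{branches} of $T$.

The pre-Lie product $T\pl T'$ is the sum, over the vertices $v$ of $T$,
of the tree obtained by joining the root of $T'$ to $v$ by a new edge.
The tree with one vertex is written $\bullet$.

For $x\in\RR^I$ and $S\subseteq I$, put $x(S)=\sum_{i\in S}x_i$.

\subsection{Series of flows}

A \textbf{flow} on $T$ is a map $x:I\to\{-1,0,1,2,\dots\}$ such that
$x(T_v)\geq 0$ for every vertex $v$. In the language of \cite{flows},
the value $-1$ is an output, a value $\ell\geq1$ is an input of
multiplicity $\ell$, the sum $x(T_v)$ is the rate leaving $v$, and
$x(I)$ is the \textbf{exit rate}. The \textbf{weight} of $x$ is
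\begin{equation}
  \label{weight}
  \wt(x)=b^{\#\{i\,:\,x_i=-1\}}\,t^{x(I)}.
\end{equation}
A flow is \textbf{small} if it vanishes at the root, \textbf{closed} if
$x(I)=0$, and \textbf{connected} if $x(S)\geq1$ for every branch $S$.

The series of flows, with coefficients in $\QQ[b][[t]]$, is the sum
over unlabelled rooted trees
\begin{equation*}
  \xE_t=\sum_T\Big(\sum_{x\text{ flow on }T}\wt(x)\Big)\frac{T}{\aut(T)},
\end{equation*}
where $\aut(T)$ is the number of automorphisms of $T$. Keeping only the
small flows, the connected flows or the small connected flows defines
$\xD_t$, $\xE^c_t$ and $\xD^c_t$. Omitting the index $t$ from a symbol
always means setting $t=0$.

Every flow arises from a unique small flow by resetting the value at
the root, either to some $\ell\geq0$, or to $-1$ if the small flow is
not closed. The only small connected closed flow is the zero flow on
$\bullet$. Hence
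\begin{equation}
  \label{root_value}
  \xE_t=\frac{1}{1-t}\xD_t+\frac bt(\xD_t-\xD),
  \qquad
  \xE^c_t=\frac{1}{1-t}\xD^c_t+\frac bt(\xD^c_t-\bullet).
\end{equation}

Let $\ca_{\ell,t}$ be the total weight of the flows on the linear tree
with $\ell$ vertices. Its values $\ca_\ell$ at $t=0$ are the Narayana
polynomials $1$, $1+b$, $1+3b+b^2,\dots$, but only the definition will
be used.

\subsection{Walks}

A \textbf{walk} is a sequence $(x_1,\dots,x_k)$ of integers at least
$-1$, weighted as in \eqref{weight}. Its \textbf{heights} are the sums
$h_j=x_1+\dots+x_j$, with $h_0=0$. Its \textbf{shape} is the word of
length $k$ in two signs whose $j$-th letter is $\pp$ if $h_j\geq0$ and
$\mm$ otherwise. Let $W(\alpha)$ be the total weight of the walks of
shape $\alpha$, with $W(\emptyset)=1$.

Walks of shape $\pp^\ell$ are just flows on a linear tree, read from
the leaf to the root. Thus $W(\pp^\ell)=\ca_{\ell,t}$, and those ending
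at height $0$ have total weight $\ca_\ell$.

A \textbf{block} of a word is a maximal run of equal signs.

\begin{lemma}
  \label{blocks}
  Let $\alpha$ be a word ending with $\pp$, with blocks of successive
  lengths $\ell_1,\dots,\ell_m$, of which $p$ are blocks of $\mm$. Then
  \begin{equation*}
    W(\alpha)=b^p\,\ca_{\ell_1}\cdots\ca_{\ell_{m-1}}\,\ca_{\ell_m,t}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Describe a walk by its heights. A step entering a block of $\mm$
  starts at a height $\geq0$, so it must go from $0$ to $-1$, and it
  contributes $b$. A step entering a block of $\pp$ goes from a height
  $\leq0$ to a height $\geq0$, so it is always allowed and contributes
  no $b$. The heights in different blocks can therefore be chosen
  independently, provided that each block of $\mm$ starts at $-1$ and
  each block of $\pp$ but the last ends at $0$.

  A block $\pp^\ell$ thus contributes $\ca_\ell$, or $\ca_{\ell,t}$ if
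  it is the last one. In a block $\mm^\ell$, read the heights backwards
  and apply $h\mapsto-1-h$. This keeps the steps inside the block, in
  reverse order, and gives the heights of an arbitrary walk of shape
  $\pp^\ell$ ending at $0$. The contribution is again $\ca_\ell$.
\end{proof}

\section{Planar binary trees and the dendriform products}
\label{sec_binary}

\subsection{Notations for planar binary trees}

A \textbf{planar binary tree} is either the tree $1$, which has one
leaf and no inner vertex, or a tree $\tau_1\vee\tau_2$ made of a root
with a left and a right subtree. When the inner vertices are labelled,
one writes $\tau_1\vee_r\tau_2$, where $r$ is the label of the root.
The operation $\vee_r$ is extended bilinearly. The dendriform products
are given by
\begin{equation}
  \label{products}
  \sigma\succ(\tau_1\vee_r\tau_2)=(\sigma*\tau_1)\vee_r\tau_2,
  \qquad
  (\tau_1\vee_r\tau_2)\prec\sigma=\tau_1\vee_r(\tau_2*\sigma),
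\end{equation}
where $1$ is a unit for $*$, and
$\sigma*\tau=\sigma\prec\tau+\sigma\succ\tau$ for $\sigma,\tau\neq1$.

The \textbf{dendriform image} $\phi$ is the morphism of pre-Lie
algebras that sends the one-vertex tree labelled $i$ to $1\vee_i1$ and
satisfies
\begin{equation}
  \label{defi_phi}
  \phi(X\pl Y)=\phi(Y)\succ\phi(X)-\phi(X)\prec\phi(Y).
\end{equation}
It is well defined because labelled rooted trees form a free pre-Lie
algebra \cite{CL}, and it commutes with forgetting the labels.

\subsection{Canopies and signed words}

In a tree $\tau\neq1$, mark every leaf except the two outermost ones
with $\mm$ if it is a left child and with $\pp$ if it is a right child.
From left to right, these signs form the \textbf{canopy} of $\tau$. If
$\tau$ is labelled, reading labels and signs together from left to
right gives a \textbf{signed word}
$\word(\tau)=i_1\epsilon_1i_2\cdots\epsilon_{n-1}i_n$. One has
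\begin{equation}
  \label{word_rec}
  \word(\tau_1\vee_r\tau_2)=\word(\tau_1)\,\pp\,r\,\mm\,\word(\tau_2),
\end{equation}
where $\word(\tau_1)\pp$ is omitted if $\tau_1=1$, and
$\mm\word(\tau_2)$ is omitted if $\tau_2=1$.

For any word $u$, let $\sgn(u)$ be $-1$ to the power the number of
$\mm$ in $u$. For a signed word $u$, let $[u]$ be $\sgn(u)$ times the
sum of the labelled trees with word $u$. The next lemma is the familiar
product rule for ribbons \cite{ncsf,LR}. We include a proof for
completeness.

\begin{lemma}
  \label{ribbon}
  For signed words $u$ and $v$, one has $[u]*[v]=[u\pp v]-[u\mm v]$.
\end{lemma}
\begin{proof}
  Let $\tau$ have $n$ inner vertices and let $0\leq k\leq n$. It is
  enough to see that $\tau$ occurs exactly once among all the products
  $\sigma*\sigma'$ where $\sigma$ has $k$ inner vertices, and that the
  words of $\sigma$ and $\sigma'$ are then obtained by cutting that of
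  $\tau$ after $k$ labels and dropping the sign at the cut.

  This is clear for $k=0$ or $k=n$. Otherwise write
  $\tau=\tau_1\vee_r\tau_2$. If $\tau_1$ has at least $k$ inner
  vertices, then by \eqref{products} the tree $\tau$ can only occur in
  products $\sigma\succ(\sigma''\vee_r\tau_2)$, once for each
  occurrence of $\tau_1$ in $\sigma*\sigma''$. Induction on $n$ and
  \eqref{word_rec} give the claim. The other case is symmetric, with
  $\prec$ and $\tau_2$.
\end{proof}

\section{Wall-crossing}
\label{sec_wall}

\subsection{Two sums of labelled trees}

Fix a finite set $I$ and a vector $x\in\RR^I$. A non-empty subset $S$
of $I$ is \textbf{heavy} if $x(S)\geq0$. For $r\in I$, let $A_r(I)$ be
the sum of the rooted trees on $I$, with root $r$, whose branches are
all heavy.

Let $B_r(I)$ be the sum of $\sgn(\word(\tau))\,\tau$ over the planar
binary trees $\tau$ labelled bijectively by $I$, with root $r$, whose
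word obeys the following rule.
\begin{itemize}
\item[($\star$)] A sign to the left of $r$ is $\pp$ if and only if the
  labels on its left form a heavy set. A sign to the right of $r$ is
  $\mm$ if and only if the labels on its right form a heavy set.
\end{itemize}
The same notations are used for subsets of $I$, by restricting $x$.

One can split $B_r(I)$ at the root. Given an ordering $w$ of a
non-empty subset, let $\ra{w}$ be the signed word obtained by filling
each gap of $w$ with $\pp$ if the labels on its left form a heavy set,
and with $\mm$ if not. Define $\la{w}$ by using instead $\mm$ if the
labels on the right form a heavy set, and $\pp$ if not. For a heavy set
$K$, put
\begin{equation*}
  U(K)=\sum_w\,[\ra{w}]\quad\text{and}\quad V(K)=-\sum_w\,[\la{w}],
\end{equation*}
summed over the orderings of $K$. Put $U(\emptyset)=V(\emptyset)=1$,
and $U(K)=V(K)=0$ for all other sets $K$. Then \eqref{word_rec} gives
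\begin{equation}
  \label{split}
  B_r(I)=\sum_{K\sqcup L=I\setminus\{r\}}U(K)\vee_rV(L).
\end{equation}

For example, take $I=\{r,i,j\}$ with $x_i=2$ and $x_j=-1$. Then
$A_r(I)$ is the single linear tree $r\pl(j\pl i)$, and
$B_r(I)=y\vee_r1-1\vee_ry$, where
$y=[i\pp j]+[j\mm i]=i\succ j-j\prec i$.

\subsection{Comparison of the jumps}

\begin{theorem}
  \label{wall}
  For all $x\in\RR^I$ and $r\in I$, one has $\phi(A_r(I))=B_r(I)$.
\end{theorem}
\begin{proof}
  We use induction on $\#I$. The case $\#I=1$ is trivial, so let
  $\#I\geq2$.

  Both sides depend only on which sets are heavy. A small generic
  increase of the coordinates of $x$ does not change these sets, so one
  may assume that the means $x(S)/\#S$ of the non-empty subsets are
  pairwise distinct. Now subtract the same number $s\geq0$ from every
  coordinate. For large $s$ no set is heavy, and both sides vanish. As
  $s$ decreases to $0$, sets become heavy one at a time. It suffices to
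  show that the two sides have equal jumps when a set $S$ becomes
  heavy.

  Write $\Delta$ for this jump, and call $x$ the vector at that moment.
  Thus $S$ is the only non-empty set with $x(S)=0$. If $r\in S$,
  neither side changes. Suppose that $r\notin S$ and let
  $J=I\setminus S$. Then:
  \begin{itemize}
  \item[(a)] a non-empty set $K\subseteq J$ is heavy if and only if
    $K\sqcup S$ is heavy;
  \item[(b)] if $S$ is split into two non-empty parts, exactly one of
    them is heavy.
  \end{itemize}

  \emph{Rooted trees.} The new terms of $A_r(I)$ are those having $S$
  as a branch. A tree with this branch is obtained in a unique way by
  grafting a tree $T'$ on $S$ at a vertex of a tree $T$ on $J$. Its
  other branches are those of $T'$ and those of $T$, some of the latter
  being enlarged by $S$. By (a),
  \begin{equation}
    \label{jumpA}
    \Delta A_r(I)=A_r(J)\pl\sum_{q\in S}A_q(S).
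  \end{equation}

  \emph{Binary trees.} By (b), one has $\ra{w}=\la{w}$ for every
  ordering $w$ of $S$. So for a tree labelled by $S$ in the order $w$,
  the rule ($\star$) says that its word is $\ra{w}$, wherever the root
  lies. Hence, at the point $x$,
  \begin{equation*}
    C:=\sum_{q\in S}B_q(S)=U(S)=-V(S).
  \end{equation*}
  The values of $U$ and $V$ can only change on sets containing $S$. We
  claim that, for $K\subseteq J$,
  \begin{equation}
    \label{jumpUV}
    \Delta U(K\sqcup S)=C*U(K)\quad\text{and}\quad
    \Delta V(K\sqcup S)=-V(K)*C.
  \end{equation}
  This is clear if $K$ is empty. If $K$ is neither empty nor heavy, all
  terms vanish by (a). Let $K$ be heavy, and let $u$ and $v$ run over
  the orderings of $S$ and $K$. In $U(K\sqcup S)$ only the orderings
  $uv$ are affected, and by (a) their terms change from
  $[\ra{u}\mm\ra{v}]$ to $[\ra{u}\pp\ra{v}]$. In $V(K\sqcup S)$ only
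  the orderings $vu$ are affected, and their terms change from
  $-[\la{v}\pp\la{u}]$ to $-[\la{v}\mm\la{u}]$. By Lemma \ref{ribbon}
  the differences are $[\ra{u}]*[\ra{v}]$ and $[\la{v}]*[\la{u}]$.
  Summing over $u$ and $v$ proves \eqref{jumpUV}.

  In each term of \eqref{split}, at most one of $K$ and $L$ contains
  $S$. Using \eqref{jumpUV} and then \eqref{products}, one finds
  \begin{align}
    \Delta B_r(I)&=\sum_{K\sqcup L=J\setminus\{r\}}
    \Big(\big(C*U(K)\big)\vee_rV(L)-U(K)\vee_r\big(V(L)*C\big)\Big)\notag\\
    &=C\succ B_r(J)-B_r(J)\prec C.\label{jumpB}
  \end{align}
  By \eqref{defi_phi} and the induction hypothesis for $J$ and $S$,
  the map $\phi$ sends \eqref{jumpA} to \eqref{jumpB}.
\end{proof}

\section{Dendriform series}
\label{sec_series}

\subsection{The image of the series of flows}

We recall the series in which Chapoton states his result. In the
algebra of non-commutative series in $\pp$ and $\mm$, with unit the
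empty word $\emptyset$, let
\begin{gather*}
  \dP_t=\sum_{\ell\geq1}\ca_{\ell,t}\,\pp^\ell,\qquad
  \dN_t=\sum_{\ell\geq1}(-1)^\ell\ca_{\ell,t}\,\mm^\ell,\qquad
  \dT=\sum_{k\geq0}b^k(\dP\dN)^k,\\
  \dU_t=(\emptyset+b\dN)\dT\dP_t,\qquad
  \dV_t=\dN_t\dT(\emptyset+b\dP).
\end{gather*}
Let $\sU_t$ and $\sV_t$ be the series of planar binary trees other than
$1$ in which a tree with canopy $\gamma$ has, respectively, the
coefficient of $\gamma\pp$ in $\dU_t$ and that of $\mm\gamma$ in
$\dV_t$.

Write $\bar\beta$ for the word $\beta$ read backwards with the two
signs exchanged. The products defining $\dU_t$ and $\dV_t$ simply list
words block by block, so Lemma \ref{blocks} says that
\begin{equation}
  \label{UV_walks}
  \dU_t=\sum_{\alpha\text{ ends with }\pp}\sgn(\alpha)W(\alpha)\,\alpha,
  \qquad
  \dV_t=\sum_{\beta\text{ starts with }\mm}\sgn(\beta)W(\bar\beta)\,\beta.
\end{equation}

\begin{theorem}[{Chapoton \cite[\S 6.1]{flows}}]
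  \label{main}
  The dendriform images of $\xD_t$ and $\xE_t$ are
  \begin{equation*}
    \sD_t=(1+\sU_t)\vee(1+\sV_t)\quad\text{and}\quad
    \sE_t=\frac1{1-t}\sD_t+\frac bt(\sD_t-\sD).
  \end{equation*}
\end{theorem}
\begin{proof}
  By \eqref{root_value}, only $\xD_t$ has to be considered. Let
  $I=\{1,\dots,n\}$. A vector $x\in\{-1,0,1,\dots\}^I$ with $x_r=0$ is
  a small flow on a tree with root $r$ exactly when all branches are
  heavy, since the exit rate is then a sum of branch sums. A rooted
  tree $T$ with $n$ vertices has $n!/\aut(T)$ distinct labellings by
  $I$. The part of degree $n$ of $\xD_t$ is therefore obtained by
  forgetting the labels in
  \begin{equation}
    \label{average}
    \frac1{n!}\sum_{r\in I}\ \sum_{x\,:\,x_r=0}\wt(x)\,A_r(I),
  \end{equation}
  where finitely many $x$ contribute to each power of $t$. By Theorem
  \ref{wall}, applying $\phi$ replaces $A_r(I)$ by $B_r(I)$.

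  Let $\tau=\tau_1\vee\tau_2$ have $n$ inner vertices, and cut its
  canopy at the root as $\alpha\beta$. For each of the $n!$ labellings
  of $\tau$, the rule ($\star$) says that the values of $x$ on
  $\tau_1$, read from left to right, form a walk of shape $\alpha$, and
  that those on $\tau_2$, read from right to left, form a walk of shape
  $\bar\beta$. So the coefficient of $\tau$ in $\phi(\xD_t)$ is
  \begin{equation}
    \label{coefficient}
    \sgn(\alpha)W(\alpha)\cdot\sgn(\beta)W(\bar\beta).
  \end{equation}
  By \eqref{word_rec} and \eqref{UV_walks}, these two factors are the
  coefficients of $\tau_1$ in $1+\sU_t$ and of $\tau_2$ in $1+\sV_t$.
\end{proof}

\subsection{The image of the series of connected flows}

The formulas of \cite[\S 6.3]{flows} follow in the same way. Here a
series of words of the form $\mm\gamma\pp$ is read as a dendriform
series, by replacing each such word by the sum of the trees with canopy
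$\gamma$. Let $\xF$ be the coefficient of $t$ in $\xE^c_t$, which
counts connected flows with exit rate $1$, and let $\sF=\phi(\xF)$.

\begin{proposition}
  \label{connected}
  One has $\sF=-\dN\dT\dP$ and
  \begin{align*}
    \phi(\xD^c_t)&=(1-t\,\dN\dT\dP_t)\vee(1+t\,\dN_t\dT\dP),\\
    \phi(\xE^c_t)&=\Big(\frac1{1-t}+\frac bt\Big)\phi(\xD^c_t)-\frac bt\,(1\vee1).
  \end{align*}
\end{proposition}
\begin{proof}
  In \eqref{average}, keep the weight of $x$ but evaluate $A_r(I)$ at
  the vector $(x_i-1/n)_i$. The heavy sets are now those with
  $x(S)\geq1$, so one obtains $\xD^c_t$. In the walks, $\pp$ now means
  a height at least $1$. Adding an initial step $-1$ is a bijection
  from these walks of shape $\alpha$ to the ordinary walks of shape
  $\mm\alpha$, and it multiplies weights by $b/t$. For non-empty
  $\alpha$ and $\beta$, the two factors of \eqref{coefficient} thus
  become
  \begin{equation*}
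    -\frac tb\,\sgn(\mm\alpha)W(\mm\alpha)\quad\text{and}\quad
    \frac tb\,\sgn(\beta\pp)W(\overline{\beta\pp}).
  \end{equation*}
  The words of $\dU_t$ that start with $\mm$ make up $b\dN\dT\dP_t$,
  and the words of $\dV_t$ that end with $\pp$ make up $b\dN_t\dT\dP$.
  This gives $\phi(\xD^c_t)$, and \eqref{root_value} gives
  $\phi(\xE^c_t)$.

  A small connected flow with exit rate $1$ has a single edge at the
  root. So the coefficient of $t$ in $\xD^c_t$ is $\bullet\pl\xF$,
  whose image is $\sF\vee1-1\vee\sF$. Comparing with the coefficient of
  $t$ in $\phi(\xD^c_t)$ gives $\sF=-\dN\dT\dP$.
\end{proof}

\subsection{Lie idempotents}

As in \cite{flows}, the passage to idempotents uses two standard facts,
which were not needed above. Embed $\dend$ in the usual way in the
direct sum of the group algebras of the symmetric groups \cite{LR}, so
that the sum of the trees with a given canopy becomes a descent class,
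and $\pp^{n-1}$ gives the identity permutation. First, the image of
$\phi$ consists of Lie elements \cite{moulds,CHNT}. Second, if a Lie
element $\theta$ of the descent algebra of $\mathfrak S_n$ has
coefficient $c\neq0$ on the identity, then $\theta/(nc)$ is a Lie
idempotent \cite{ncsf}.

\begin{corollary}[\cite{MNT1,flows}]
  Let $\sD_n$ and $\sF_n$ be the parts of degree $n$ of $\sD$ and
  $\sF$, and put $\ca_0=1$. Then $\sD_n/(n\,\ca_{n-1})$ and
  $\sF_n/(n\,\ca_n)$ are Lie idempotents in the descent algebra of
  $\mathfrak S_n$ over $\QQ(b)$.
\end{corollary}
\begin{proof}
  Set $t=0$ in \eqref{coefficient} and apply Lemma \ref{blocks}. The
  canopy $\gamma=\alpha\beta$ is cut at one of its ends or inside a
  factor $\pp\mm$, so no block and no factor $\mm\pp$ is broken. The
  coefficient of $\tau$ in $\sD$ is therefore
  $\sgn(\gamma)\,b^k\prod\ca_\ell$, where $k$ counts the factors
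  $\mm\pp$ of $\gamma$ and $\ell$ runs over the lengths of its blocks.
  It depends only on $\gamma$, and so does the coefficient of $\tau$ in
  $\sF$, by Proposition \ref{connected}. Hence $\sD_n$ and $\sF_n$ are
  Lie elements of the descent algebra. Their coefficients at
  $\gamma=\pp^{n-1}$ are $\ca_{n-1}$ and $\ca_n$.
\end{proof}

\end{document}
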